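\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\form}{\mathfrak a}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{Curl}

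\begin{document}

\title[Evolutions of dislocations on arbitrary slip planes]{Quasi-static evolutions of dislocations on arbitrary slip planes: convergence in the optimal regime and non-uniqueness of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate-independent glide of $n$ edge dislocations in a planar elastic body, in the model of Mora, Peletier and Scardia. Let $\e_n$ be the core radius and let $r_n\ge0$ be the minimal distance allowed between dislocations. We prove that if $n(\e_n+r_n)\to0$, then every sequence of quasi-static evolutions has a subsequence converging to a quasi-static evolution of the continuum model, uniformly in time and together with its energy and dissipation. Nothing is assumed about the slip planes or the initial energies, the cores may overlap, and the medium may be anisotropic. Every stable continuum initial datum is attained.

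The result is optimal in two respects. It is false whenever $n(\e_n+r_n)\not\to0$. Moreover, the passage to a subsequence cannot be avoided: although the limit energy is strictly convex and quadratic, the limit problem can have two solutions with the same initial datum and the same $C^\infty$ load.
\end{abstract}

\maketitle

\section{Introduction}

To derive plasticity from dislocations one has to show that the motion of many individual defects is described by the motion of a density. An edge dislocation glides within its slip plane and does not leave it. A discrete system therefore remembers, for all time, how its dislocations were initially distributed over the slip planes, including the fine details that a density does not record. It is natural to ask whether these details influence the macroscopic evolution.

Mora, Peletier and Scardia \cite{MPS} proved a many-dislocation limit for rate-independent glide under two kinds of restrictions. The slip planes must be well spaced and not too crowded, and the dislocations must be far apart compared with the size of their cores. They raised the problem of removing the first restriction, and conjectured that the second has no effect on the limit energy \cite[Section~1.7]{MPS}. Here we remove both, we find the exact range of scales in which the limit holds for all data, and we show that the limit evolution need not be unique.

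\subsection{Setup}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain, and let $\RR=I_1\times I_2\subset\Omega$ be a closed rectangle with non-empty interior. The elasticity tensor $\C$ is constant, has the usual symmetries, and is positive definite on symmetric matrices. All dislocations have Burgers vector $e_1$. Given $\e_n>0$ and $r_n\geq0$, both tending to zero, the admissible configurations are
\[
X_n:=\Big\{\mu=\frac1n\sum_{i=1}^n\delta_{z_i}:\ z_i\in\RR,\ |z_i-z_j|\ge r_n\text{ for }i\ne j\Big\}.
\]
The choice $r_n=0$ imposes no separation. For $\mu\in X_n$ we set $\Omega_n(\mu):=\Omega\setminus\bigcup_i\overline B_{\e_n}(z_i)$ and
\begin{equation}\label{def:Fn}
F_n(\mu):=\inf\Big\{\frac12\int_{\Omega_n(\mu)}\C\beta:\beta\,dx:\ \beta=K_0*\mu+\nabla u,\ u\in H^1_{\rm loc}(\Omega_n(\mu);\R^2)\Big\},
\end{equation}
where $K_0(x):=e_1\otimes x^\perp/(2\pi|x|^2)$, so that $\curl K_0=e_1\delta_0$. If the closed cores are disjoint, the competitors are the curl-free strains with circulation $e_1/n$ around each core, and by Korn's inequality $F_n$ is the elastic energy of \cite{MPS}. Our only assumption on the scales is
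\begin{equation}\label{hyp}
n(\e_n+r_n)\to0\qquad\text{as }n\to\infty.
\end{equation}

\subsection{$\Gamma$-convergence of the renormalized energy}
Define
\begin{equation}\label{def:kappa}
A(\xi):=\C^{-1}(\xi^\perp\otimes\xi^\perp):(\xi^\perp\otimes\xi^\perp),\qquad
\kappa:=\frac1{4\pi^2}\int_{S^1}\frac{\omega_2^2}{A(\omega)}\,d\omega>0 .
\end{equation}
The renormalized energy is $\F_n:=F_n-S_n$ on $X_n$, and $\F_n:=+\infty$ on the rest of the space $\PP(\RR)$ of probability measures. The self-energy $S_n$ may be any continuous function on $X_n$ such that
\begin{equation}\label{def:Sn}
\sup_{X_n}\Big|S_n-\frac{\kappa|\log\e_n|}{2n}\Big|\to0 .
\end{equation}
The limit energy is
\begin{equation}\label{def:F}
\F(\mu):=\frac12\iint_{\RR\times\RR}G(y,z)\,d\mu(y)\,d\mu(z),
\end{equation}
where $G$, defined in \eqref{def:G}, is the interaction energy of two dislocations in the traction-free body $\Omega$. The self-energy subtracted in \cite{MPS} satisfies \eqref{def:Sn}, and $\F$ is the limit found there (Remark~\ref{rmk:same}).

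\begin{theorem}\label{th:gamma}
Assume \eqref{hyp}. Then $\F_n$ $\Gamma$-converges to $\F$ in the narrow topology of $\PP(\RR)$.
\end{theorem}

\subsection{Quasi-static evolution of dislocations}
The cost of gliding from $\mu$ to $\nu$ is
\[
d(\mu,\nu):=\min\Big\{\iint|y-z|\,d\gamma(y,z):\ \gamma\text{ has marginals $\mu$ and $\nu$, and }y_2=z_2\ \gamma\text{-a.e.}\Big\}
\]
if the vertical marginals $(\pi_2)_\#\mu$ and $(\pi_2)_\#\nu$ agree, and $d(\mu,\nu):=+\infty$ otherwise. The total variation of a curve $\mu$ on $[s,t]$ with respect to $d$ is denoted by $\D(\mu,[s,t])$. We write $\pair g\mu:=\int g\,d\mu$. Given a load $f\in W^{1,1}(0,T;C(\RR))$, the total energies are
\[
\tF_n(\mu,t):=\F_n(\mu)-\pair{f(t)}\mu,\qquad \tF(\mu,t):=\F(\mu)-\pair{f(t)}\mu .
\]

\begin{defin}
Let $\alpha\ge0$. A measure $\mu\in X_n$ is \emph{$\alpha$-stable} at time $t$ if
\[
\tF_n(\mu,t)\le\tF_n(\nu,t)+d(\mu,\nu)+\alpha\qquad\text{for all }\nu\in X_n.
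\]
A curve $\mu:[0,T]\to X_n$ is an \emph{$\alpha$-evolution} for $\tF_n$ if, for every $t$, $\mu(t)$ is $\alpha$-stable at time $t$ and
\begin{equation}\label{balance}
\Big|\tF_n(\mu(t),t)+\D(\mu,[0,t])-\tF_n(\mu(0),0)+\int_0^t\pair{\dot f(s)}{\mu(s)}\,ds\Big|\le\alpha .
\end{equation}
For $\alpha=0$ we speak of \emph{stable} measures and of \emph{quasi-static evolutions}. The same terms are used for $\tF$, with $\PP(\RR)$ in place of $X_n$.
\end{defin}

The vertical marginal is constant along an evolution. It records the slip planes and the proportion of dislocations on each.

\subsection{Convergence of the quasi-static evolutions}
Our main result is the following.

\begin{theorem}\label{th:main}
Assume \eqref{hyp} and let $f\in W^{1,1}(0,T;C(\RR))$.
\begin{enumerate}
\item \textbf{Compactness and convergence:} Let $\mu_n$ be any quasi-static evolutions for $\tF_n$, or more generally $\alpha_n$-evolutions with $\alpha_n\to0$. Then there is a quasi-static evolution $\mu$ for $\tF$ such that, along a subsequence and uniformly in $t\in[0,T]$,
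\begin{equation}\label{conv}
\mu_n(t)\weakto\mu(t),\qquad \F_n(\mu_n(t))\to\F(\mu(t)),\qquad \D(\mu_n,[0,t])\to\D(\mu,[0,t]).
\end{equation}
\item \textbf{Initial data:} Let $\mu^0$ be stable for $\tF$ at time $0$, and let $\zeta_n\weakto(\pi_2)_\#\mu^0$ be any empirical measures of $n$ points of $I_2$. Then for large $n$ there are quasi-static evolutions $\mu_n$ for $\tF_n$ with vertical marginal $\zeta_n$ and $\mu_n(0)\weakto\mu^0$.
\item \textbf{Reverse approximation:} With $\mu^0$ and $\zeta_n$ as in {\rm(2)}, every quasi-static evolution for $\tF$ starting from $\mu^0$ is the limit, in the sense of \eqref{conv}, of $\alpha_n$-evolutions with vertical marginal $\zeta_n$ and $\alpha_n\to0$.
\end{enumerate}
\end{theorem}

\subsection{Optimality}
Condition \eqref{hyp} is necessary as well as sufficient for part (1).

\begin{theorem}\label{th:sharp}
Assume that $X_n\neq\emptyset$ for all $n$ and that \eqref{hyp} fails. Then there are a time-independent Lipschitz load and, along a subsequence, constant quasi-static evolutions $\mu_n$ for $\tF_n$ that converge to a measure which is not stable for $\tF$.
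\end{theorem}

The limit problem has a strictly convex quadratic energy and a convex dissipation. One might therefore expect its solutions to be unique, in which case the whole sequence $\mu_n$ would converge whenever $\mu_n(0)$ does. Both statements are false.

\begin{theorem}\label{th:nonunique}
For every $\Omega$, $\RR$, $\C$ and $T$ there are $f\in C^\infty([0,T]\times\RR)$ and $\mu^0\in\PP(\RR)$ with the following properties.
\begin{enumerate}
\item The constant curve $\mu^0$ is a quasi-static evolution for $\tF$, and so is a curve $\bar\mu$ with $\bar\mu(0)=\mu^0$ and $\bar\mu(t)\ne\mu^0$ for all $t>0$.
\item Assume \eqref{hyp}. One can change $f$ outside the slip planes of $\mu^0$, keeping it and all its derivatives in $(t,x_1)$ continuous, so that some sequence of quasi-static evolutions $\mu_n$ for $\tF_n$ with $\mu_n(0)\weakto\mu^0$ has both curves as limit points.
\end{enumerate}
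\end{theorem}

\subsection{Discussion}

\subsubsection{Conditions on the slip planes and on the scales}
The convergence theorem \cite[Theorems~1.3 and~5.8]{MPS} concerns isotropic media. It assumes $nr_n\to0$ and $\e_n/r_n^3\to0$, which force $\e_n=o(n^{-3})$. It also requires, for some $\gamma\in(-\frac12,\frac12]$, slip planes at least $cn^{\gamma-1/2}$ apart with at most $n^{\gamma+1/2}/c$ dislocations on each. The limiting vertical marginal then has a bounded density or is a finite sum of atoms. Theorem~\ref{th:main} allows every marginal and every approximation of it.

The slip planes play no role because a logarithm is integrable along a line. Averaging $G$ in the glide direction alone already gives a continuous kernel, and random horizontal displacements realize this average without changing any slip plane. To dispense with separation we bound $F_n$ from below by duality, using Airy stress functions that are affine on the cores. The two parts of \eqref{hyp} exclude two different phenomena. If $nr_n\not\to0$, the dislocations can jam a slip plane. If they may overlap and $n\e_n\not\to0$, their cores can line up to form a macroscopic crack.

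\subsubsection{Related work}
The core-radius energy was analysed for fixed $n$ in \cite{CL} and for many separated dislocations in \cite{GLP}. In \cite{DGP,Gin} the separation is removed by ball constructions. These works treat general Burgers vectors and the leading-order energy, for at most of order $|\log\e_n|$ dislocations. Van Meurs \cite{vM} needs no separation either, but considers regularized pair energies with $|\log\e_n|\ll n$, a class that does not contain \eqref{def:Fn}. All these results are static. For gradient flows with two signs, convergence and counterexamples are given in \cite{GMPS}. Bonicatto, Rindler and Turnbull \cite{BRT} homogenize rate-independent evolutions in a different, three-dimensional model with line tension and hardening, and recover continuum solutions from approximate discrete ones. Part (3) of Theorem~\ref{th:main} is a statement of the same type; the idea goes back to Mielke and Rindler \cite{MRi}.

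Like \cite{MPS}, we pass to the limit by means of the joint recovery sequences of \cite{MRS}. The use of convexity to gain continuity in time is taken from \cite{MT}. Airy functions that are affine on the cores appear in \cite{CDM}, and smearing point charges is a classical device for Coulomb systems. The uniqueness argument in Lemma~\ref{lemma:forward} adapts the modulated energy method \cite{Ser}. Ballard \cite{Bal} gave a counterexample to uniqueness for another constrained rate-independent problem, elastic contact with Coulomb friction.

\subsubsection{Open questions}
By Theorem~\ref{th:main}, a continuum evolution that is determined by its initial datum is a limit of exact discrete evolutions. We do not know whether every continuum evolution is, that is, whether one can take $\alpha_n=0$ in part (3). The example of Theorem~\ref{th:nonunique} uses infinitely many slip planes and a non-uniform load, so it does not settle uniqueness under a uniform shear stress. We do not treat several Burgers vectors, or dislocations that reach $\partial\Omega$.

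\subsection{Notation}
We write $\ell$ for the length of $I_1$, and fix a closed rectangle $\RR'\subset\Omega$ containing $\RR$ in its interior. The mollifier $\eta_\delta$ is non-negative, radial and supported in $\overline B_\delta(0)$. Narrow convergence is metrized by the $1$-Wasserstein distance $d_1\le d$. The distance $d$ is narrowly lower semicontinuous, since limits of admissible plans are admissible; hence $\D$ is lower semicontinuous under pointwise narrow convergence. Throughout, $n$ is taken sufficiently large, and statements about sequences also apply to subsequences.

\section{Definitions and preliminaries}

\subsection{Airy functions and the interaction kernel}
For $\varphi,\psi\in H^2_0(\Omega)$ let
\[
\Sigma\varphi:=\cof D^2\varphi,\qquad \form(\varphi,\psi):=\int_\Omega\C^{-1}\Sigma\varphi:\Sigma\psi\,dx .
\]
The field $\Sigma\varphi$ is symmetric and divergence-free, and $\form$ is an equivalent scalar product on $H^2_0(\Omega)$. If $\rho$ is a finite measure with compact support in $\Omega$, integration by parts gives
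\begin{equation}\label{parts}
\int_\Omega\Sigma\varphi:(K_0*\rho)\,dx=\pair{\partial_2\varphi}\rho\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\end{equation}

The operator associated with $\form$ is elliptic of order four, with symbol $A$. By \cite[Theorem~7.1.20]{Hor} it has a fundamental solution $\Phi(x)=P(x)\log|x|+\Phi_0(x)$, where $P$ is a quadratic polynomial and $\Phi_0$ is $2$-homogeneous and smooth away from $0$. We may take $\Phi$ even and $P$ homogeneous. Let $\mathcal G$ be the Green function of this operator in $H^2_0(\Omega)$. By interior regularity $\mathcal G(y,z)-\Phi(y-z)$ is smooth on $\Omega\times\Omega$. We define $G(y,y):=+\infty$ and
\begin{equation}\label{def:G}
G(y,z):=\partial_{y_2}\partial_{z_2}\mathcal G(y,z)=W(y-z)+H(y,z)\qquad\text{for }y\ne z.
\end{equation}
Here $H$ is smooth and symmetric, and
\begin{equation}\label{def:W}
W(x)=-\partial_2^2\Phi(x)=-\kappa\log|x|+W_0(x/|x|)
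\end{equation}
with $W_0$ smooth and even. The coefficient is the one in \eqref{def:kappa} because $\widehat W(\xi)=\xi_2^2/A(\xi)$ for $\xi\neq0$. In particular $G(y,z)+\kappa\log|y-z|$ is bounded on $\RR'\times\RR'$.

Let $G_\delta$ be the mollification of $G$ by $\eta_\delta$ in both variables, and $G_\delta'$ its mollification in the second variable only. By \eqref{def:G} and \eqref{def:W}, on $\RR\times\RR$ and for small $\delta$,
\begin{equation}\label{Gdelta}
\big|G_\delta(y,z)+\kappa\log(|y-z|\vee\delta)\big|\le C,\qquad G_\delta\to G\ \text{ locally uniformly off the diagonal}.
\end{equation}
The same holds for $G'_\delta$, and therefore for $2G'_\delta-G_\delta$. For a signed measure $\sigma$ we set
\[
\|\sigma\|:=\sup\big\{\pair{\partial_2\varphi}\sigma:\ \varphi\in C_c^\infty(\Omega),\ \form(\varphi,\varphi)\le1\big\}.
\]
This is a Hilbert norm of $\partial_2\sigma$ in $H^{-2}(\Omega)$.

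\begin{lemma}\label{lemma:F}
The following properties hold.
\begin{enumerate}
\item For $\rho\in C_c^\infty(\Omega)$ the function $\varphi_\rho:=\int\partial_{z_2}\mathcal G(\cdot,z)\rho(z)\,dz$ satisfies $\form(\varphi_\rho,h)=\pair{\partial_2h}\rho$ for all $h\in H^2_0(\Omega)$. There is a strain $\beta_\rho=K_0*\rho+\nabla u$, with $u\in H^1(\Omega;\R^2)$, such that
\[
\int_\Omega\C\beta_\rho:\beta_\rho\,dx=\form(\varphi_\rho,\varphi_\rho)=\|\rho\|^2=\iint G(y,z)\rho(y)\rho(z)\,dy\,dz .
\]
\item $\F(\mu)=\frac12\|\mu\|^2$ for all $\mu\in\PP(\RR)$. If $\F(\mu)$ and $\F(\nu)$ are finite, then
\begin{equation}\label{expand}
\F(\nu)=\F(\mu)+\iint G\,d\mu\,d(\nu-\mu)+\frac12\|\nu-\mu\|^2 .
\end{equation}
\item If $\sigma$ is a signed measure on $\RR$ and $g$, $Q$ are smooth, then
\begin{equation}\label{coercive}
|\pair g\sigma|\le C\|g\|_{C^2(\RR')}\|\sigma\|,\qquad \Big|\iint Q\,d\sigma\,d\sigma\Big|\le C\|Q\|_{C^4(\RR'\times\RR')}\|\sigma\|^2 .
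\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertions on $\varphi_\rho$ follow from the definition of $\mathcal G$. Let $\beta_\rho$ minimize the elastic energy in $\Omega$ among strains of the given form. Its stress, extended by zero, is symmetric and divergence-free in $\R^2$. It therefore equals $\Sigma\varphi$ for some $\varphi\in H^2_{\rm loc}(\R^2)$, which we may take to vanish on the connected set $\R^2\setminus\overline\Omega$. Thus $\varphi\in H^2_0(\Omega)$, and \eqref{parts} gives $\form(\varphi,h)=\int\beta_\rho:\Sigma h\,dx=\pair{\partial_2h}\rho$. Hence $\varphi=\varphi_\rho$.

(2) By (1), $\|\mu*\eta_\delta\|^2=\iint G_\delta\,d\mu\,d\mu$. Since $-C\le G_\delta\le G+C$, this tends to $2\F(\mu)$, by dominated convergence if $\F(\mu)<\infty$ and by Fatou's lemma otherwise. It also tends to $\|\mu\|^2$. Indeed $\|\cdot\|$ is lower semicontinuous, and if $\|\mu\|<\infty$, the mollifications of the compactly supported distribution $\partial_2\mu$ converge in $H^{-2}$. Applying the identity to $\mu$, $\nu$ and $(\mu+\nu)/2$ yields \eqref{expand}.

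(3) Test $\sigma$ with $\varphi=\chi\int_{\min I_2}^{x_2}g(x_1,s)\,ds$, where $\chi$ is a cut-off supported in $\RR'$ and equal to $1$ near $\RR$. This gives the first bound. The second follows by using the first in each variable.
\end{proof}

\begin{remark}\label{rmk:same}
The limit functional of \cite{MPS} is quadratic in $\mu$, with a kernel that is continuous off the diagonal and infinite on it. On smooth densities it equals the minimal elastic energy. By Lemma~\ref{lemma:F}(1) its kernel is $G$.

The self-energy in \cite{MPS} is $\frac1{2n^2}\sum_i\int_{\Omega_n(\mu)}\C K^n_{z_i}:K^n_{z_i}\,dx$. Here $K^n_z(x)=K(x-z)+O(\e_n^2|x-z|^{-3})$, and $K$ is the $(-1)$-homogeneous strain of one dislocation in the isotropic plane. In terms of the Lam\'e constants, both $\int_{S^1}\C K:K$ and \eqref{def:kappa} equal $\mu_L(\lambda_L+\mu_L)/(\pi(\lambda_L+2\mu_L))$. The integral over $\Omega\setminus B_{\e_n}(z_i)$ is therefore $\kappa|\log\e_n|+O(1)$. The integrand is at most $C|x-z_i|^{-2}$ and the other cores have area at most $\pi n\e_n^2$, so removing them changes the integral by $O(\log n)$. This proves \eqref{def:Sn}. Continuity in the positions follows by dominated convergence.
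\end{remark}

\subsection{Two bounds for the discrete energy}
The next lemma needs no separation.

\begin{lemma}\label{lemma:bounds}
Let $\mu=\frac1n\sum_i\delta_{z_i}\in X_n$. If $\varphi\in H^2_0(\Omega)$ and $D^2\varphi=0$ on $\bigcup_iB_{2\e_n}(z_i)$, then
\begin{equation}\label{dual}
F_n(\mu)\ge\pair{\partial_2\varphi}\mu-\frac12\form(\varphi,\varphi).
\end{equation}
Moreover, with an error that is uniform in $\mu$,
\begin{equation}\label{upper}
\F_n(\mu)\le\frac1{2n^2}\sum_{i\ne j}G_{\e_n}(z_i,z_j)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Mollification preserves affine functions, so $\varphi$ is an $H^2$-limit of functions in $C_c^\infty(\Omega)$ that coincide with it near the closed cores. For such a function the divergence-free field $\Sigma\varphi$ has compact support in $\Omega_n(\mu)$. By \eqref{parts}, $\int\Sigma\varphi:\beta\,dx=\pair{\partial_2\varphi}\mu$ for every competitor $\beta$ in \eqref{def:Fn}. Now \eqref{dual} follows from $\frac12\C\beta:\beta\ge\Sigma\varphi:\beta-\frac12\C^{-1}\Sigma\varphi:\Sigma\varphi$.

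Let $\rho=\mu*\eta_{\e_n}$. As $K_0$ is harmonic away from $0$, we have $K_0*\rho=K_0*\mu$ in $\Omega_n(\mu)$. Thus $\beta_\rho$ is a competitor, and $F_n(\mu)\le\frac1{2n^2}\sum_{i,j}G_{\e_n}(z_i,z_j)$. By \eqref{Gdelta} and \eqref{def:Sn} the terms with $i=j$ contribute $S_n(\mu)+o(1)$.
\end{proof}

\section{$\Gamma$-convergence of the renormalized energy}

\subsection{The liminf inequality}

\begin{prop}\label{prop:liminf}
Assume \eqref{hyp}. If $\mu_n\in X_n$ and $\mu_n\weakto\mu$, then $\liminf_n\F_n(\mu_n)\ge\F(\mu)$.
\end{prop}

\begin{proof}
Write $\mu_n=\frac1n\sum_i\delta_{z_i}$ and $\e=\e_n$. Passing to subsequences, it is enough to treat the following two cases.
\medskip

\noindent{\em Case 1: $\e_n\ge n^{-4}$.} Here $S_n\to0$ uniformly. Fix $\varphi\in C_c^\infty(\Omega)$. Fourier inversion in polar coordinates gives
\[
\varphi(x)=\int_{S^1}g_\omega(x\cdot\omega)\,d\omega,\qquad g_\omega(s):=\frac1{4\pi^2}\,{\rm Re}\int_0^\infty\widehat\varphi(r\omega)e^{irs}\,r\,dr,
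\]
with $g''_\omega$ bounded uniformly in $\omega$. The set $E_\omega:=\bigcup_i[z_i\cdot\omega-2\e,z_i\cdot\omega+2\e]$ has length at most $4n\e$. Define $h_\omega$ by $h''_\omega=g''_\omega1_{E_\omega}$ and $h_\omega(0)=h'_\omega(0)=0$, and put $h(x):=\int_{S^1}h_\omega(x\cdot\omega)\,d\omega$. If $x\in B_{2\e}(z_i)$, then $x\cdot\omega\in E_\omega$ for every $\omega$. Hence
\[
D^2h=D^2\varphi\ \text{ on }\bigcup_iB_{2\e}(z_i),\qquad \|h\|_{C^1(\overline\Omega)}\le Cn\e,\qquad\|D^2h\|_{L^2(\Omega)}\le C\sqrt{n\e},
\]
the last bound by Minkowski's inequality. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $\RR'$. Then $\varphi-\chi h$ is admissible in \eqref{dual}, and it converges to $\varphi$ in $C^1$ and in $H^2$. Consequently
\[
\liminf_n\F_n(\mu_n)\ge\pair{\partial_2\varphi}\mu-\frac12\form(\varphi,\varphi).
\]
The supremum of the right-hand side over $\varphi$ is $\frac12\|\mu\|^2=\F(\mu)$.
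\medskip

\noindent{\em Case 2: $\e_n<n^{-4}$.} Now the self-energy may be large, and the test function has to capture it. Let $\delta:=n^3\e\to0$, $\rho:=\mu_n*\eta_\delta$ and $\varphi:=\varphi_\rho$. Since $|D^3\Phi(x)|\le C/|x|$, we have $|D^2\varphi|\le C/\delta$ on $\RR'$.

Each connected component $U$ of $\bigcup_iB_{4\e}(z_i)$ has diameter at most $8n\e$. If $l_U$ is the affine Taylor polynomial of $\varphi$ at a point of $U$, then
\[
|\varphi-l_U|\le Cn^2\e^2/\delta,\qquad|\nabla(\varphi-l_U)|\le Cn\e/\delta\qquad\text{on }U.
\]
Let $\chi$ be the convolution of $\eta_{\e/2}$ with the indicator function of $\bigcup_iB_{3\e}(z_i)$. Set $h:=\chi(\varphi-l_U)$ on each $U$, and $h:=0$ elsewhere. Then $h\in C_c^\infty(\Omega)$ and $\varphi-h$ is admissible in \eqref{dual}. From $|D^k\chi|\le C\e^{-k}$ we obtain
\[
|\nabla h|\le\frac{Cn^2\e}\delta=\frac Cn,\qquad \form(h,h)\le Cn\e^2\,\frac{n^4}{\delta^2}=\frac Cn,\qquad|\form(\varphi,h)|=|\pair{\partial_2h}\rho|\le\frac Cn .
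\]
Therefore
\[
F_n(\mu_n)\ge\pair{\partial_2\varphi}{\mu_n}-\frac12\form(\varphi,\varphi)-\frac Cn=\frac1{2n^2}\sum_{i,j}(2G'_\delta-G_\delta)(z_i,z_j)-\frac Cn .
\]
By \eqref{Gdelta} the terms with $i=j$ contribute $(\kappa|\log\delta|+O(1))/(2n)=S_n(\mu_n)+o(1)$. For fixed $M$, \eqref{Gdelta} also gives $2G'_\delta-G_\delta\ge G\wedge M-o(1)$ uniformly on $\RR\times\RR$. As $G\wedge M$ is continuous, $\liminf_n\F_n(\mu_n)\ge\frac12\iint G\wedge M\,d\mu\,d\mu$. We conclude by letting $M\to\infty$.
\end{proof}

Since $\PP(\RR)$ is compact and $\F\ge0$, it follows that $\F_n\ge-1$ for large $n$.

\subsection{Joint recovery sequences}

\begin{theorem}\label{th:joint}
Assume \eqref{hyp}. Let $\mu_n\weakto\mu$ be empirical measures of $n$ arbitrary points of $\RR$, and let $\nu\in\PP(\RR)$ have the same vertical marginal as $\mu$. Then there are $\nu_n\in X_n$, with the same vertical marginal as $\mu_n$, such that
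\[
\nu_n\weakto\nu,\qquad d(\mu_n,\nu_n)\to d(\mu,\nu),\qquad\F_n(\nu_n)\to\F(\nu).
\]
\end{theorem}

\begin{proof}
Write $\mu_n=\frac1n\sum_i\delta_{z_i}$.
\medskip

\noindent{\em Step 1. Approximation of the transport.} This step is a version of \cite[Lemma~5.6]{MPS}. Let $\gamma$ be optimal for $d(\mu,\nu)$. Gluing $\gamma$ to an optimal plan for $d_1(\mu_n,\mu)$, we find independent random pairs $(Z_i,Y_i)$, $i=1,\dots,n$, whose laws have average $\gamma$ and which satisfy $\frac1n\sum_i\E|z_i-Z_i|=d_1(\mu_n,\mu)$. The point $\hat y_i:=(Y_i\cdot e_1,z_i\cdot e_2)\in\RR$ lies on the slip plane of $z_i$, and $|\hat y_i-Y_i|\le|z_i-Z_i|$. For Lipschitz $g$, the average $\frac1n\sum_ig(Z_i,Y_i)$ has mean $\pair g\gamma$ and variance $O(1/n)$. Hence $\frac1n\sum_i\delta_{(z_i,\hat y_i)}\weakto\gamma$ in probability. We fix realizations for which this convergence holds. Then
\begin{equation}\label{step1}
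\hat\nu_n:=\frac1n\sum_i\delta_{\hat y_i}\weakto\nu,\qquad\frac1n\sum_i|z_i-\hat y_i|\to d(\mu,\nu).
\end{equation}

\noindent{\em Step 2. Horizontal averages of the kernel.} Fix $\theta\in(0,\frac12)$. For $u\in I_1$ the map $P_uy:=((1-\theta)y_1+\theta u,y_2)$ sends $\RR$ into itself and moves points horizontally by at most $\theta\ell$. With $u,u'$ independent and uniformly distributed in $I_1$, define
\[
G^\theta(y,z):=\E\,G(P_uy,P_{u'}z),\qquad G^\theta_\delta(y,z):=\E\,G_\delta(P_uy,P_{u'}z).
\]
Both $|G(y,z)|$ and $|G_\delta(y,z)|$ are at most $C+\kappa\big|\log|y_1-z_1|\big|$. The random variables above are thus bounded in $L^2$, uniformly in $y,z,\delta$. Also, $P_uy\ne P_{u'}z$ almost surely. By Vitali's theorem, $G^\theta(y^k,z^k)$ and $G^\theta_{\delta_k}(y^k,z^k)$ tend to $G^\theta(y,z)$ whenever $(y^k,z^k,\delta_k)\to(y,z,0)$. In other words,
\begin{equation}\label{step2}
G^\theta\text{ is continuous on }\RR\times\RR,\qquad G^\theta_\delta\to G^\theta\text{ uniformly as }\delta\to0 .
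\end{equation}

We claim that $G^\theta\le G+C$ with $C$ independent of $\theta$. Let $w:=(1-\theta)(y-z)$, so that $P_uy-P_{u'}z=w+\theta(u-u')e_1$. If $|w|\ge2\theta\ell$, this vector has length at least $|w|/2\geq|y-z|/4$. If $|w|<2\theta\ell$, then
\[
-\E\log|w_1+\theta(u-u')|\le C-\log(\theta\ell)\le C'-\log|y-z|.
\]
This proves the claim. Since $G^\theta\to G$ off the diagonal, dominated convergence gives
\begin{equation}\label{step2b}
\limsup_{\theta\to0}\frac12\iint G^\theta\,d\nu\,d\nu\le\F(\nu)
\end{equation}
when $\F(\nu)<\infty$. Otherwise \eqref{step2b} is trivial.
\medskip

\noindent{\em Step 3. Placing the dislocations.} Choose $u_1,\dots,u_n$ successively at random, and set $y_i:=P_{u_i}\hat y_i$. The variable $u_i$ is taken uniformly distributed among those $u\in I_1$ for which $|P_u\hat y_i-y_j|\ge r_n$ for all $j<i$. Each $j$ excludes a set of length at most $2r_n/\theta$, so the excluded fraction of $I_1$ is at most
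\begin{equation}\label{fraction}
\lambda_n:=\frac{2nr_n}{\theta\ell}\to0 .
\end{equation}
The conditional law of $u_i$ given the earlier choices is thus at most $(1-\lambda_n)^{-1}$ times the uniform law. For $i\neq j$, the law of $(u_i,u_j)$ is then at most $(1-\lambda_n)^{-2}$ times the uniform law on $I_1^2$. Taking $C$ with $G_{\e_n}+C\ge0$, we get
\[
\E\,G_{\e_n}(y_i,y_j)+C\le(1-\lambda_n)^{-2}\big(G^\theta_{\e_n}(\hat y_i,\hat y_j)+C\big).
\]
Select a realization for which $\sum_{i\neq j}G_{\e_n}(y_i,y_j)$ does not exceed its mean, and let $\nu^\theta_n:=\frac1n\sum_i\delta_{y_i}\in X_n$. By \eqref{upper}, \eqref{step1} and \eqref{step2},
\begin{gather*}
\limsup_n\F_n(\nu^\theta_n)\le\frac12\iint G^\theta\,d\nu\,d\nu,\\
\limsup_nd_1(\nu_n^\theta,\nu)\le\theta\ell,\qquad\limsup_nd(\mu_n,\nu^\theta_n)\le d(\mu,\nu)+\theta\ell .
\end{gather*}
Let $\nu_n:=\nu_n^{\theta_n}$ with $\theta_n\to0$ slowly enough. Then $\nu_n\weakto\nu$ and, by \eqref{step2b}, the upper bounds for the energy and the distance hold. The lower bounds follow from Proposition~\ref{prop:liminf} and the lower semicontinuity of $d$.
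\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
The liminf inequality is Proposition~\ref{prop:liminf}. To recover $\nu$, apply Theorem~\ref{th:joint} to any empirical measures $\mu_n\weakto\nu$.
\end{proof}

\section{Quasi-static evolutions}

\subsection{The discrete problem}
Let $X_n(\zeta)$ be the set of measures in $X_n$ with vertical marginal $\zeta$.

\begin{lemma}\label{lemma:exist}
The metric space $(X_n(\zeta),d)$ is compact, and $\F_n$ is finite and lower semicontinuous on it. Every measure in $X_n$ that is stable at time $0$ is the initial value of a quasi-static evolution for $\tF_n$.
\end{lemma}

\begin{proof}
The admissible positions $(z_1,\dots,z_n)$ on the given slip planes form a compact set, which is mapped continuously onto $(X_n(\zeta),d)$. Taking $u=0$ in \eqref{def:Fn} shows that $F_n$ is bounded. Let the positions of $\mu^k$ converge to those of $\mu$, and let $u_k$ be within $1/k$ of the infimum $F_n(\mu^k)$. Any compact subset of $\Omega_n(\mu)$ is eventually contained in $\Omega_n(\mu^k)$, and $K_0*\mu^k\to K_0*\mu$ uniformly on it. Thus $\sym\nabla u_k$ is bounded in $L^2_{\rm loc}(\Omega_n(\mu))$. After subtracting an infinitesimal rigid motion on each component of $\Omega_n(\mu)$, Korn's inequality makes $u_k$ weakly precompact in $H^1_{\rm loc}$. Weak lower semicontinuity gives $F_n(\mu)\le\liminf_kF_n(\mu^k)$, and $S_n$ is continuous.

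For the last assertion we use a special case of the existence theorem for energetic solutions (\cite[Theorem~4.5]{MM}, \cite[Theorem~2.1.6]{MRo}). If the dissipation distance is the metric of a compact metric space $Y$, and the energy is the sum of a finite lower semicontinuous function and an element of $W^{1,1}(0,T;C(Y))$, then a quasi-static evolution starts from each stable state. We take $Y=X_n(\zeta)$.
\end{proof}

\subsection{The limit problem}
Every stable measure $\mu$ has finite energy. Indeed, let $\nu$ be the product of the uniform probability on an interval of length $\delta$ in $I_1$ with $(\pi_2)_\#\mu$. Since $G(y,z)\le C-\kappa\log|y_1-z_1|$,
\begin{equation}\label{competitor}
\F(\nu)\le C+\kappa|\log\delta|,\qquad d(\mu,\nu)\le\ell .
\end{equation}

\begin{lemma}\label{lemma:convex}
If $\mu$ is stable for $\tF$ at time $t$ and $\F(\nu)<\infty$, then
\begin{equation}\label{improved}
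\tF(\mu,t)+\frac12\|\nu-\mu\|^2\le\tF(\nu,t)+d(\mu,\nu).
\end{equation}
Every quasi-static evolution $\mu$ for $\tF$ is continuous in $\|\cdot\|$ and narrowly, and $\F(\mu(t))$ and $\D(\mu,[0,t])$ are continuous in $t$.
\end{lemma}

\begin{proof}
Test stability with $\mu+\lambda(\nu-\mu)$, whose distance from $\mu$ is at most $\lambda d(\mu,\nu)$. Dividing by $\lambda$, letting $\lambda\to0$ and using \eqref{expand} gives \eqref{improved}. For $s<t$, \eqref{improved} and the energy balance imply
\[
\frac12\|\mu(t)-\mu(s)\|^2\le\int_s^t\pair{\dot f(r)}{\mu(t)-\mu(r)}\,dr\le2\int_s^t\|\dot f(r)\|_\infty\,dr .
\]
The remaining assertions follow from \eqref{coercive}, Lemma~\ref{lemma:F}(2) and the energy balance.
\end{proof}

\section{Convergence of the evolutions}

We first show that stability forces the energies to converge. The argument is the one used for particular initial data in \cite[Remark~5.9]{MPS}.

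\begin{lemma}\label{lemma:closed}
Assume \eqref{hyp}. Let $\mu_n\in X_n$ be $\alpha_n$-stable at time $t$, with $\alpha_n\to0$ and $\mu_n\weakto\mu$. Then $\mu$ is stable for $\tF$ at time $t$, and $\F_n(\mu_n)\to\F(\mu)<\infty$.
\end{lemma}

\begin{proof}
Given $\nu$ with $d(\mu,\nu)<\infty$, test the stability of $\mu_n$ with the measure $\nu_n$ of Theorem~\ref{th:joint}. Together with Proposition~\ref{prop:liminf} this yields
\[
\tF(\mu,t)\le\liminf_n\tF_n(\mu_n,t)\le\limsup_n\tF_n(\mu_n,t)\le\tF(\nu,t)+d(\mu,\nu).
\]
So $\mu$ is stable, and the choice $\nu=\mu$ gives the convergence of the energies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Compactness.} Along a subsequence $\mu_n(0)$ converges, and then $\F_n(\mu_n(0))$ is bounded by Lemma~\ref{lemma:closed}. Since $\F_n\ge-1$, \eqref{balance} bounds $\D(\mu_n,[0,T])$. Helly's theorem in the compact metric space $(\PP(\RR),d_1)$ provides a further subsequence with $\mu_n(t)\weakto\mu(t)$ for all $t$.
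\medskip

\noindent\textbf{Convergence.} By Lemma~\ref{lemma:closed}, each $\mu(t)$ is stable and $\F_n(\mu_n(t))\to\F(\mu(t))$. Hence, by \eqref{balance},
\[
\D(\mu_n,[0,t])\to\Delta(t):=\tF(\mu(0),0)-\tF(\mu(t),t)-\int_0^t\pair{\dot f(s)}{\mu(s)}\,ds ,
\]
and $\D(\mu,[0,t])\le\Delta(t)$ by lower semicontinuity. In particular $\mu$ is narrowly continuous outside a countable set. For a partition $(t_j)$ of $[0,t]$, the stability of $\mu(t_{j-1})$ gives
\[
d(\mu(t_{j-1}),\mu(t_j))\ge\tF(\mu(t_{j-1}),t_{j-1})-\tF(\mu(t_j),t_j)-\int_{t_{j-1}}^{t_j}\pair{\dot f(s)}{\mu(t_j)}\,ds .
\]
Summing and refining the partition, we obtain $\D(\mu,[0,t])\ge\Delta(t)$. Thus $\mu$ is a quasi-static evolution, and \eqref{conv} holds for each $t$.

The monotone functions $\D(\mu_n,[0,\cdot])$ have a continuous limit by Lemma~\ref{lemma:convex}, so they converge uniformly. Their increments bound $d_1(\mu_n(s),\mu_n(t))$, and therefore $\mu_n\weakto\mu$ uniformly. The uniform convergence of the energies now follows from \eqref{balance}.
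\medskip

\noindent\textbf{Initial data.} Fix $x_1\in I_1$ and apply Theorem~\ref{th:joint} to the measures $\delta_{x_1}\otimes\zeta_n$ and to $\nu=\mu^0$. This gives $\hat\mu_n\in X_n(\zeta_n)$ with $\hat\mu_n\weakto\mu^0$ and $\F_n(\hat\mu_n)\to\F(\mu^0)$. By Lemma~\ref{lemma:exist}, $\tF_n(\cdot,0)+d(\hat\mu_n,\cdot)$ has a minimizer $\mu^0_n\in X_n(\zeta_n)$. It is stable by the triangle inequality, so an evolution starts from it. Comparing $\mu_n^0$ with $\hat\mu_n$, we see that every limit point $\nu$ of $\mu_n^0$ satisfies
\[
\tF(\nu,0)+d(\mu^0,\nu)\le\tF(\mu^0,0).
\]
Then $\|\nu-\mu^0\|=0$ by \eqref{improved}, and $\nu=\mu^0$ by \eqref{coercive}.
\medskip

\noindent\textbf{Reverse approximation.} Let $\mu$ be a quasi-static evolution from $\mu^0$, and let $0=t_0<\dots<t_M=T$. Starting from $\nu_n^0:=\hat\mu_n$ and applying Theorem~\ref{th:joint} $M$ times, we find $\nu^j_n\in X_n(\zeta_n)$ with
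\[
\nu_n^j\weakto\mu(t_j),\qquad\F_n(\nu^j_n)\to\F(\mu(t_j)),\qquad d(\nu_n^{j-1},\nu_n^j)\to d(\mu(t_{j-1}),\mu(t_j)).
\]
By compactness, Proposition~\ref{prop:liminf}, and the stability of $\mu(t_j)$,
\[
\liminf_n\,\inf_{\nu\in X_n}\big(\tF_n(\nu,t_j)+d(\nu_n^j,\nu)\big)\ge\inf_{\nu\in\PP(\RR)}\big(\tF(\nu,t_j)+d(\mu(t_j),\nu)\big)=\lim_n\tF_n(\nu_n^j,t_j).
\]
Set $\mu_n(t):=\nu_n^j$ on $[t_j,t_{j+1})$ and $\mu_n(T):=\nu_n^M$. These measures are stable up to an error $2\max_j\int_{t_j}^{t_{j+1}}\|\dot f\|_\infty\,ds+o(1)$. As $n\to\infty$, each term in \eqref{balance} and \eqref{conv} converges uniformly to the corresponding term for the step function with values $\mu(t_j)$. Now take partitions whose mesh tends to zero and for which $\sum_jd(\mu(t_{j-1}),\mu(t_j))\to\D(\mu,[0,T])$. By Lemma~\ref{lemma:convex}, the terms for the step functions converge uniformly to those for $\mu$. A diagonal argument concludes the proof.
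\end{proof}

\begin{remark}
Larger scales are allowed if the dislocations are spread over many slip planes. Let $N_n$ be the largest number of dislocations of $\mu_n(0)$ in a horizontal strip of height $2r_n$. Part (1) of Theorem~\ref{th:main} remains true if \eqref{hyp} is replaced by $r_n\ge8\e_n$ and $N_nr_n\to0$. For a square array this permits every $r_n=o(n^{-1/2})$. Indeed, \eqref{hyp} was used only twice. In \eqref{fraction} one may replace $n$ by $N_n$. In Case~1 of Proposition~\ref{prop:liminf} one applies the construction of Case~2 to the fixed function $\varphi$. The components $U$ are now single discs, so $|\nabla h|\le C\e_n$ and $\form(h,h)\le Cn\e_n^2\le CN_nr_n\to0$.
\end{remark}

\section{Necessity of the condition on the scales}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
We shall choose marginals $\zeta_n$ and a time-independent load $f\le0$. Let $\mu_n$ minimize $\tF_n$ on $X_n(\zeta_n)$, which is possible by Lemma~\ref{lemma:exist}. Then $\mu_n$ is a constant quasi-static evolution, and $\mu_n\weakto\mu$ along a subsequence. We show that $\mu$ is not stable. After passing to a subsequence, one of the following cases occurs.
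\medskip

\noindent{\em Case 1: $nr_n\ge c>0$ (jamming).} We choose $\zeta_n$ so that $X_n(\zeta_n)\ne\emptyset$ and each of its elements has at most $Cn(w+r_n)$ points in any vertical strip of width $w$. If $nr_n^2$ is bounded below along a subsequence, the marginal of any element of $X_n$ will do, by comparing areas. If $nr_n^2\to0$, we distribute the dislocations over $\lceil nr_n/\ell\rceil\le Cnr_n$ slip planes with spacing $r_n$. These planes fit into $\RR$, can hold $n$ dislocations, and each has at most $w/r_n+1$ of them in the strip.

It follows that $(\pi_1)_\#\mu$ has density at most $C$. With $b:=\max I_1$ we thus have $\int(b-x_1)\,d\mu\ge c'>0$, where $c'$ does not depend on the load. Take $f(x)=-\Lambda(b-x_1)$. If $\mu$ were stable, then \eqref{competitor} for the interval $[b-1/\Lambda,b]$ and $\F\ge0$ would give
\[
c'\Lambda\le C+\kappa\log\Lambda+1+\ell .
\]
This is false for large $\Lambda$.
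\medskip

\noindent{\em Case 2: $nr_n\to0$ and $n\e_n\ge c>0$ (cracking).} We may assume $[-\lambda,\lambda]\times\{0\}\subset\RR$ for some $0<\lambda\le c/8$, and we take $\zeta_n=\delta_0$. Let $m:=\lfloor n/4\rfloor$, and let $\nu_n\in X_n(\delta_0)$ have its dislocations at the abscissae
\[
j\lambda/m\quad(1\le j\le m)\qquad\text{and}\qquad-jr_n\quad(0\le j<n-m).
\]
Consecutive points are at most $\e_n$ apart. The cores therefore cover the closed $\e_n/2$-neighbourhood $N$ of the segment spanned by the points. Let $\rho$ be the uniform probability on $[0,\lambda]\times\{0\}$, mollified by $\eta_{\e_n/2}$. Outside $N$ the field $K_0*(\rho-\nu_n)$ is curl-free and has no circulation, so it is a gradient. Hence $\beta_\rho$ is a competitor for $F_n(\nu_n)$, and Lemma~\ref{lemma:F}(1) and \eqref{Gdelta} give $F_n(\nu_n)\le C_0$ for some $C_0>0$.

Take $f(x)=-4C_0\min\{|x|/\delta,1\}$. Since $S_n\to0$ uniformly and $nr_n\to0$, we have $\tF_n(\mu_n)\le\tF_n(\nu_n)\le2C_0+o(1)$. As $F_n\ge0$, this implies $-\pair f\mu\le2C_0$, and so $\mu(B_\delta(0))\ge\frac12$. Consequently $\F(\mu)\ge\frac\kappa8|\log\delta|-C$. On the other hand, stability and \eqref{competitor} for the interval $I_1$ would bound $\F(\mu)$ independently of $\delta$. So $\mu$ is not stable if $\delta$ is small.
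\end{proof}

In Case~2 the measures $\nu_n$ have bounded energy and their limit has an atom. Thus, without separation, the condition $n\e_n\to0$ is also necessary for Theorem~\ref{th:gamma}.

\section{Non-uniqueness of the limit evolution}

The initial datum consists of infinitely many packets of dislocations, each on its own slip plane. In one solution the packets leave one at a time, the smaller ones first. The departure of the smaller packets removes their repulsion, and this allows the load to move the next one. In the other solution the repulsion is never removed, and no packet moves. Both are consistent because there is no first packet.

\subsection{The moving packets}
We may assume $[-2L,2L]^2\subset\RR$ for some $L>0$. Fix a smooth probability density $\varrho$ supported in $[-1,1]$. For $k\ge k_0$, with $k_0$ large, set
\[
a_k:=-\frac1k,\qquad s_k:=\frac1{k^2},\qquad h_k:=\frac1{40k^2},\qquad m_k:=e^{-\sqrt k},\qquad J_k:=\Big[\frac1{k+1},\frac1k\Big],
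\]
and define the packet displaced by $\xi\in[0,L]$ as
\[
\rho_k^\xi:=\frac{m_k}{h_k}\,\varrho\Big(\frac{x_1-a_k-\xi}{h_k}\Big)\,dx_1\otimes\delta_{s_k}.
\]
The remaining mass $1-\sum_km_k$ is placed in a fixed packet $\rho_*$, with a smooth compactly supported density on the line $x_2=-L$. Let $\xi_k:\R\to[0,L]$ be smooth and non-decreasing, rising from $0$ to $L$ within the middle third of $J_k$. Let $\tau_k:\R\to[0,1]$ be smooth, supported in the interior of $J_k$, and equal to $1$ on the middle third. Both are obtained by rescaling fixed functions. For $t\ge0$ we put
\[
\bar\mu(t):=\rho_*+\sum_{k\ge k_0}\rho_k^{\xi_k(t)},\qquad\mu^0:=\bar\mu(0).
\]
These measures live on $\mathcal S:=I_1\times Z$, where $Z:=\{-L,0\}\cup\{s_k:k\ge k_0\}$.

Consider the potentials
\[
U_k(x,\xi):=\int G(x,y)\,d\rho^\xi_k(y),\qquad U(t,x):=\int G(x,y)\,d\bar\mu(t)(y),\qquad w(t):=U(t)-U(0).
\]
In the part of $U_k$ that comes from $W$, derivatives in $x_1$ and $\xi$ can be moved onto $\varrho$. Each such derivative of $U_k$ is therefore continuous, and is bounded by $m_k$ times a polynomial in $k$. The same holds for all derivatives where $|x_2-s_k|\ge k^{-4}$. In particular $U$ and its derivatives in $(t,x_1)$ are continuous, and $\F(\bar\mu(t))=\frac12\pair{U(t)}{\bar\mu(t)}$ is finite and continuous in $t$. Since $\int\varrho'=0$, the function $W*(\varrho'\,dx_1\otimes\delta_0)$ is bounded on $\R^2$, and scaling gives
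\begin{equation}\label{self}
|\partial_1U_k|\le Cm_kk^2\qquad\text{on }\RR\times[0,L].
\end{equation}
For $t\in J_k$ only the packets $l\ge k$ have moved, so $|\partial_1w(t)|\le C\sum_{l\ge k}l^2e^{-\sqrt l}$. If $k_0$ is large, it follows that for all $t\geq0$
\begin{equation}\label{wsmall}
7|\partial_1w(t)|\le p(t):=e^{-1/(2\sqrt t)}\qquad\text{on }\RR,
\end{equation}
where $p(0):=0$. The key point is the sign of $\partial_1 w$ near the departing packet.

\begin{lemma}\label{lemma:sign}
If $k_0$ is large, then $\partial_1w(t,x_1,s_k)\le0$ whenever $k\ge k_0$, $t\in J_k$ and $|x_1-a_k|\le8h_k$.
\end{lemma}

\begin{proof}
Let $x=(x_1,s_k)$, $l>k$ and $y\in\supp\rho_l^0$. Since $a_l-a_k\ge20h_k$,
\[
\tfrac12(a_l-a_k)\le y_1-x_1\le\tfrac32(a_l-a_k),\qquad|x_2-y_2|\le\tfrac2k(a_l-a_k).
\]
By \eqref{def:W}, $\partial_1W$ is $(-1)$-homogeneous and $\partial_1W(-e_1)=\kappa$. For large $k$ we thus have $\partial_1W(x-y)\ge\kappa/(2(a_l-a_k))$. The contributions of $H$ and of the distant packet $\rho_l^L$ are $O(m_l)$. As $a_l-a_k\le1/k$, they can be absorbed, and
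\[
\partial_1U_l(x,0)-\partial_1U_l(x,L)\ge\frac{\kappa\,m_l}{4(a_l-a_k)}\ge\frac{\kappa\,m_lk^2}{4(l-k)}\qquad\text{for all }l>k.
\]
For $k<l\le k+\sqrt k$ we have $m_l\ge e^{-1/2}m_k$. Summing over $l$ and using \eqref{self} for the packet $k$ itself, we find $-\partial_1w(t,x)\ge m_kk^2(c\log k-C)\ge0$.
\end{proof}

\subsection{The load}
Let $\chi:\R\to[0,1]$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The functions $\chi_k(x_2):=\chi(k^4(x_2-s_k))$ have disjoint supports, which meet $Z$ only at $s_k$. In the sum defining $U$ we replace $U_k$ by
\[
\chi_k(x_2)\,U_k((x_1,s_k),\xi)+(1-\chi_k(x_2))\,U_k(x,\xi),
\]
and we treat the potential of $\rho_*$ in the same way. Call the result $\widehat U$. It agrees with $U$ on $\mathcal S$, and it is smooth in $(t,x)$ because $m_k$ decays faster than any power of $k$. Define
\begin{gather*}
\theta_k(t,x):=\tau_k(t)\,\chi_k(x_2)\,\chi\Big(\frac{2(x_1-a_k-\xi_k(t))}{3h_k}\Big),\qquad q:=p(t)\Big(1-\sum_k\theta_k\Big),\\
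f(t,x):=\widehat U(t,x)+x_1-\int_0^{x_1}q(t,s,x_2)\,ds .
\end{gather*}
On $J_k$ the derivatives of $\theta_k$ grow polynomially in $k$, whereas $p$ and its derivatives decay faster than any power. Hence $f\in C^\infty([0,\infty)\times\RR)$. The function $\psi:=U-f$ satisfies
\begin{equation}\label{psi}
\partial_1\psi=-1+q\in[-1,0]\quad\text{on }\mathcal S,\qquad q=0\quad\text{near }\supp\rho_k^{\xi_k(t)}\text{ if }\dot\xi_k(t)>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:nonunique}(1)]
\textbf{The moving solution.} If $\F(\nu)$ and $d(\bar\mu(t),\nu)$ are finite, then $\nu$ lives on $\mathcal S$, and \eqref{expand} and \eqref{psi} give
\[
\tF(\nu,t)-\tF(\bar\mu(t),t)\ge\pair{\psi(t)}{\nu-\bar\mu(t)}\ge-d(\bar\mu(t),\nu).
\]
So $\bar\mu(t)$ is stable. All packets move to the right, so $\D(\bar\mu,[0,t])=\sum_km_k\xi_k(t)$. For $t>0$, by \eqref{psi},
\[
\frac d{dt}\tF(\bar\mu(t),t)+\pair{\dot f}{\bar\mu}=\sum_k\dot\xi_k\pair{\partial_1\psi}{\rho_k^{\xi_k}}=-\sum_km_k\dot\xi_k .
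\]
Integrating and using the continuity at $t=0$, we obtain the energy balance. Clearly $\bar\mu(t)\neq\mu^0$ for $t>0$.
\medskip

\noindent\textbf{The constant solution.} A constant curve satisfies the energy balance, so only stability is in question. Let $\psi^0(t):=U(0)-f(t)=\psi(t)-w(t)$. We claim that
\begin{equation}\label{psi0}
\psi^0(t,x)\le\psi^0(t,y)+|x-y|
\end{equation}
whenever $x$ lies in a packet of $\mu^0$ and $y\in\RR$ lies on the same slip plane. This gives $\pair{\psi^0(t)}{\nu-\mu^0}\ge-d(\mu^0,\nu)$, and hence stability by \eqref{expand}.

On $\mathcal S$ we have $\partial_1\psi^0=-1+g$, where $g:=q-\partial_1w\le\frac87$. This proves \eqref{psi0} if $y_1\le x_1$. For $y_1>x_1$ we must show that $\int_{x_1}^{y_1}g\,ds\ge0$. By \eqref{wsmall}, $g\ge\frac67p$ where all $\theta_k$ vanish, and $g\ge-\frac17p$ everywhere. It remains to consider $t\in J_k$ and $x_2=s_k$. On this line $\theta_k$ is supported in the interval $[a_k+\xi_k-3h_k,a_k+\xi_k+3h_k]$.

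If $\xi_k(t)\le5h_k$, Lemma~\ref{lemma:sign} gives $g\ge0$ on this interval as well. If $\xi_k(t)>5h_k$, the interval lies to the right of $a_k+2h_k$, and it contributes at least $-\frac67ph_k$ to the integral. Since $x_1\le a_k+h_k$, it can be reached only after crossing $[a_k+h_k,a_k+2h_k]$, which contributes at least $\frac67ph_k$. This proves \eqref{psi0}.
\end{proof}

\subsection{Approximation by discrete evolutions}
We show that each of the two solutions is a limit of solutions of uniquely solvable problems.

\begin{lemma}\label{lemma:forward}
Let $0<\tau<1$.
\begin{enumerate}
\item For the load $f_\tau:=(1-\tau)f+\tau\widehat U(0)$, the constant curve is the only quasi-static evolution starting from $\mu^0$.
\item For the load $f(\cdot+\tau)$, the curve $\bar\mu(\cdot+\tau)$ is the only quasi-static evolution starting from $\bar\mu(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
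(1) On $\mathcal S$ we have $U(0)-f_\tau=(1-\tau)\psi^0$. By \eqref{expand} and \eqref{psi0}, the total energy for this load satisfies $\tF(\nu,t)-\tF(\mu^0,t)\ge-(1-\tau)d(\mu^0,\nu)$. In particular the constant curve is an evolution. If $\mu$ is another one, subtracting the two energy balances gives
\[
\tau\,d(\mu^0,\mu(t))\le-\int_0^t\pair{\dot f_\tau(s)}{\mu(s)-\mu^0}\,ds\le C\int_0^td(\mu^0,\mu(s))\,ds .
\]
Gronwall's lemma yields $\mu\equiv\mu^0$.

(2) We shift time back, so that $\mu$ is an evolution for the load $f$ on $[\tau,\tau+T]$ with $\mu(\tau)=\bar\mu(\tau)$. Set $\sigma:=\mu-\bar\mu$.
\medskip

\noindent{\em Step 1. The relative energy.} Since $|\partial_1\psi|\le1$ on $\mathcal S$, summation over fine partitions gives
\[
\pair{\psi(\tau)}{\mu(\tau)}-\pair{\psi(t)}{\mu(t)}\le\D(\mu,[\tau,t])-\int_\tau^t\pair{\dot\psi}\mu\,ds .
\]
For $\bar\mu$ equality holds, by \eqref{psi}. Combining this with \eqref{expand} and the two energy balances, we get
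\begin{equation}\label{relative}
\frac12\|\sigma(t)\|^2=\tF(\mu(t),t)-\tF(\bar\mu(t),t)-\pair{\psi(t)}{\sigma(t)}\le-\int_\tau^t\pair{\dot f+\dot\psi}\sigma\,ds=-\int_\tau^t\pair{\dot U}\sigma\,ds .
\end{equation}

\noindent{\em Step 2. Use of stability.} We have $\dot U=0$ unless some packet moves. Fix a time at which $\dot\xi_k>0$, so that $\dot U=\dot\xi_k\,\partial_\xi U_k$. Let $v\ge0$ be a smooth cut-off that equals $1$ near the moving packet and is supported where $\theta_k=1$. Let $\Theta_\lambda(x):=x+\lambda v(x)e_1$. For $x\ne y$ put
\[
Q(x,y):=\frac d{d\lambda}\Big|_{\lambda=0}G(\Theta_\lambda x,\Theta_\lambda y)=(v(x)-v(y))\,\partial_1W(x-y)+\text{a smooth function}.
\]
This kernel is bounded, and so are the corresponding difference quotients for small $\lambda$. The measures $\mu$ and $\bar\mu$ have finite energy and hence no atoms. Testing the stability of $\mu$ with $(\Theta_\lambda)_\#\mu$ and letting $\lambda\downarrow0$, we obtain
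\begin{equation}\label{EL}
\frac12\iint Q\,d\mu\,d\mu\ge\pair{v(\partial_1f-1)}\mu=\pair{v\,\partial_1U}\mu,
\end{equation}
where we used that $q=0$ on $\supp v$. The map $\Theta_\lambda$ translates the packet $k$ of $\bar\mu$ and fixes the others. By this fact and the symmetry of $G$,
\[
\int Q(\cdot,y)\,d\bar\mu(y)=v\,\partial_1U+\partial_\xi U_k,\qquad\frac12\iint Q\,d\bar\mu\,d\bar\mu=\pair{v\,\partial_1U}{\bar\mu}.
\]
Inserting $\mu=\bar\mu+\sigma$ into \eqref{EL} therefore gives
\begin{equation}\label{commutator}
-\pair{\partial_\xi U_k}\sigma\le\frac12\iint Q\,d\sigma\,d\sigma .
\end{equation}

\noindent{\em Step 3. Conclusion.} Let $\phi\ge0$ be smooth, equal to $1$ near $\supp\nabla v$ and to $0$ on $\supp\bar\mu$. The kernel $Q(x,y)(1-\phi(x)\phi(y))$ is smooth, because near each point of the diagonal either $v(x)=v(y)$ or $\phi(x)\phi(y)=1$. Moreover $\phi\sigma=\phi\mu$ is a non-negative measure. By \eqref{coercive},
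\[
\iint Q\,d\sigma\,d\sigma\le C_k\|\sigma\|^2+\|Q\|_\infty\pair\phi\sigma^2\le C'_k\|\sigma\|^2 .
\]
The constants can be taken independent of $t\in J_k$, by translating $v$ and $\phi$ with the packet. Only finitely many packets move after time $\tau$. Thus \eqref{relative} and \eqref{commutator} give $\|\sigma(t)\|^2\le C_\tau\int_\tau^t\|\sigma\|^2\,ds$, and $\sigma\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonunique}(2)]
For $j\ge2$, let $f^j$ and $\mu^j$ be the load and the evolution of Lemma~\ref{lemma:forward} with $\tau=1/j$, taken from part (1) if $j$ is even and from part (2) if $j$ is odd. Then $f^j\to f$ in $C^\infty([0,T]\times\RR)$. The curves $\mu^j$ converge uniformly to $\mu^0$ along even $j$, and to $\bar\mu$ along odd $j$.

We choose inductively $n_j>n_{j-1}$ and a quasi-static evolution $\mu_{n_j}$ of $n_j$ dislocations for the load $f^j$ such that:
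\begin{itemize}
\item $\sup_td_1(\mu_{n_j}(t),\mu^j(t))\le1/j$;
\item the finite set $Z_j$ of heights of its slip planes lies within distance $1/j$ of $Z$, and is disjoint from $Z$ and from all earlier $Z_i$.
\end{itemize}
This is possible because the excluded heights form a countable set, and Theorem~\ref{th:main}(2) allows any marginals that converge to that of $\mu^0$. By Theorem~\ref{th:main}(1) and uniqueness, the resulting evolutions converge to $\mu^j$.

As $Z$ is closed, each point of $Z_j$ is isolated in $Z\cup\bigcup_iZ_i$. We can thus find continuous functions $\vartheta_j:I_2\to[0,1]$ with pairwise disjoint supports, equal to $1$ on $Z_j$ and to $0$ on $Z$. Define
\[
\tilde f(t,x):=f(t,x)+\sum_j\vartheta_j(x_2)\big(f^j(t,x)-f(t,x)\big).
\]
The series converges uniformly together with all its derivatives in $(t,x_1)$. We have $\tilde f=f$ on $\mathcal S$ and $\tilde f=f^j$ on $I_1\times Z_j$. Stability and energy balance involve the load only on the slip planes of the curve concerned. Hence $\mu^0$, $\bar\mu$ and all the $\mu_{n_j}$ are quasi-static evolutions for the single load $\tilde f$. For the remaining $n$ we take the evolutions given by Theorem~\ref{th:main}(2) for $\tilde f$ and $\mu^0$. Then $\mu_n(0)\weakto\mu^0$, while $\mu_{n_j}$ converges to the constant curve along even $j$ and to $\bar\mu$ along odd $j$.
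\end{proof}

\end{document}
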